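\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\cd{{\mathcal D}}
\def\cm{{\mathcal M}}
\def\ct{{\mathcal T}}
\def\cs{{\mathcal S}}
\def\cf{{\mathcal F}}
\def\car{{\mathcal R}}
\def\ez{\varepsilon}
\def\vz{\varphi}
\def\ls{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Failure of the Riesz Transform Characterization of Hardy and
Orlicz-Hardy Spaces on the Plane beyond the Exponent $1/3$
\footnotetext{2020 {\it Mathematics Subject Classification}.
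Primary 42B30; Secondary 42B20; 31B25; 35J10.
\endgraf{\it Key words and phrases.} Hardy space, Orlicz-Hardy space,
Riesz transform, harmonic gradient, quasiconvexity, Bellman function,
Schr\"odinger operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.} Let $R_1$ and $R_2$ be the Riesz transforms on
$\rr^2$. By the theory of Stein and Weiss, the $L^p$ quasi-norms of $f$,
$R_1f$ and $R_2f$ control the $H^p$ quasi-norm of $f$ when $p>1/2$. Wolff
showed that this is false for small $p$, and the dipole construction of
Aleksandrov and Kargaev reaches its limit at $p=1/3$. It is proved that
$1/3$ is not the critical exponent. There exists $p_\ast>1/3$ such that, for
all $p\in(0,p_\ast]$, every vector field in $L^p(\rr^2;\rr^3)$ is the
boundary value of a harmonic gradient of class $H^p$, and some nonzero
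harmonic gradient of this class has boundary value zero almost everywhere.
The proof shows that there is only one possible Bellman function at $p=1/3$,
and then excludes it by a transverse instability of its one-dimensional
extremals. As an application, let $L=-\Delta+V$ with an arbitrary nonnegative
$V\in L^1_{\rm loc}(\rr^2)$. Then $\nabla L^{-1/2}$ does not characterize the
Orlicz-Hardy space $H_{\omega,L}(\rr^2)$ if $\omega$ is of upper type
$p_\ast$.
\end{minipage}
\end{center}

\section{Introduction}

The Hardy spaces $H^p(\rr^n)$ were first defined, by Stein and Weiss
\cite{sw}, as spaces of gradients of harmonic functions. In terms of the
Riesz transforms $R_j\equiv\partial_j(-\Delta)^{-1/2}$, their theory and that
of Fefferman and Stein \cite{fs} give
\begin{equation}\label{1.1}
\|f\|_{H^p(\rr^n)}\le C\bigg[\|f\|_{L^p(\rr^n)}
+\sum_{j=1}^n\|R_jf\|_{L^p(\rr^n)}\bigg],\qquad f\in H^p\cap L^2,
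\end{equation}
for $p>(n-1)/n$. See \cite{ccyy} for the extension to Musielak-Orlicz-Hardy
spaces. The opposite inequality holds for every $p>0$, and it is very robust.
For a Schr\"odinger operator $L=-\Delta+V$ with $0\le V\in L^1_{\rm loc}$,
Jiang and Yang \cite{jy}, building on \cite{hlmmy}, proved that
$\nabla L^{-1/2}$ maps the Orlicz-Hardy space $H_{\omega,L}(\rr^n)$ into
$L(\omega)$, however small the lower type of $\omega$ is. The weak type
$(1,1)$ of the Riesz transform is now known on every complete Riemannian
manifold \cite{cjll}. In contrast, the range of $p$ in which \eqref{1.1}
holds is unknown already on $\rr^2$.

Wolff \cite{w} discovered that some restriction on $p$ is necessary. For
sufficiently small $p$, every element of $L^p(\rr^2;\rr^3)$ is the boundary
value of a harmonic gradient of class $H^p$ on $\rr^3_+$, and \eqref{1.1}
fails. His method is to lower the integral of $|\nabla u|^p$ over the
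boundary by repeated corrections at smaller and smaller scales. Aleksandrov
and Kargaev \cite{ak} found a much simpler correction, namely a dipole placed
next to the boundary, which was then used in \cite{bw,wa}. On $\rr^2$, it
replaces the normal derivative $1$ by $1-|x|^{-3}$, and this is a gain
precisely when $p<1/3$; see Lemma \ref{l2.3} below.

The exponent $1/3$ is a real barrier for such corrections. Consider the
function
\begin{equation}\label{1.2}
\Phi_p(v)\equiv\frac{\re\,(|v'|+iv_3)^p}{\cos(\pi p/2)},
\qquad v=(v',v_3)\in\rr^2\times\rr,
\end{equation}
which is comparable to $|v|^p$ when $p\in(0,1)$. If $p\in[1/3,2/3)$, then the
integral of $\Phi_p$ cannot be lowered by adding to a constant vector either
a dipole or an oscillation which depends on one variable; see Remark
\ref{r2.1}. This makes $1/3$ the natural candidate for the critical exponent
on the plane. To our knowledge, no counterexample to \eqref{1.1} with $n=2$
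and $p>1/3$ has been given. (We have not been able to check the range stated
in \cite{ak}, and we claim no novelty for $p<1/3$ when $V=0$.)

In this paper, we show that this candidate is wrong. There exists
$p_\ast>1/3$ such that Wolff's theorem holds, boundary uniqueness fails, and
\eqref{1.1} with $n=2$ is false, for all $p\in(0,p_\ast]$; see Theorem
\ref{t4.1} below. Moreover, no potential can restore the characterization.
The converse of the estimate of Jiang and Yang fails for every nonnegative
$V\in L^1_{\rm loc}(\rr^2)$ and every $\omega$ of upper type $p_\ast$; see
Theorem \ref{t5.1} below.

Instead of searching for a better correction, we study the obstructions to
its existence. These are the nonnegative homogeneous functions on $\rr^3$
which satisfy the Jensen inequality along harmonic gradients. We prove two
facts about them at $p=1/3$. First, a perturbation of the dipole near the
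circle on which it vanishes shows that every obstruction is a multiple of
$\Phi_{1/3}$. Second, $\Phi_{1/3}$ is not an obstruction. Indeed, it has a
large family of extremals depending on one variable, and some of them, which
oscillate at many scales, are unstable under a slow modulation in the other
variable. We detect this instability through an ordinary differential
inequality which has no solution on an interval of length $5\pi/3$.

Several ingredients come from elsewhere. The function \eqref{1.2} is of the
type used by Pichorides \cite{p} for the Hilbert transform. The envelope in
Section \ref{s2} is a nonlocal version of the quasiconvex envelope of the
calculus of variations \cite{d}. In Section \ref{s3}, the iteration follows
the method of Burkholder \cite{bu}, and martingale differences are realized
by lacunary frequencies as in Bourgain \cite{bo}. The idea of first moving
along a one-dimensional case of equality and then perturbing in the second
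variable also appears in \cite[Section 11]{vr}, where $\re\,(|v'|+iv_3)^4$ is
used to study the norm of the vector Riesz transform. The successive
corrections in Section \ref{s4.2} follow \cite{w,ak}.

We do not determine the critical exponent. Our proof gives no numerical value
for $p_\ast-1/3$, which may be very small, and we make no claim about the
critical exponent when $n\ge3$.

The paper has four more sections. Section \ref{s2} contains the notation and
the basic properties of quasiconvex functions and of the dipole. In Section
\ref{s3}, we prove the instability of $\Phi_{1/3}$ (Theorem \ref{t3.1}). In
Section \ref{s4}, we exclude all the other obstructions (Proposition
\ref{p4.1}) and deduce the main result. Section \ref{s5} deals with
Schr\"odinger operators.

As for notation, $C$ stands for a positive constant whose value may change at
each occurrence. We write $X\ls Y$ for $X\le CY$, and $X\sim Y$ for
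$X\ls Y\ls X$. The quasi-norm of $L^p(\rr^2)$ or of $L^p(\rr^2;\rr^3)$ is
$\|\cdot\|_p$. We put $e_3\equiv(0,0,1)$ and $\Pi\equiv\{Z\in\cc:\re Z>0\}$,
and we use the principal branches of powers and logarithms on
$\overline\Pi$.

\section{Preliminaries}\label{s2}

This section collects the standard facts on Hardy spaces that we need,
introduces the relevant notion of quasiconvexity, and computes the effect of
a dipole.

\subsection{Hardy spaces and harmonic gradients}

Let $\Lambda\equiv(-\Delta)^{1/2}$ and $\cd g\equiv(\nabla g,\Lambda g)$. The
symbol $m(\xi)\equiv(i\xi,|\xi|)$ of $\cd$ is Lipschitz and positively
homogeneous of degree one. For $g\in C_c^\infty(\rr^2)$,
\begin{equation}\label{2.1}
\Lambda g(x)=\frac1{4\pi}\int_{\rr^2}
\frac{2g(x)-g(x+z)-g(x-z)}{|z|^3}\,dz.
\end{equation}

Let $p\in(0,1]$. We denote by $H^p(\rr^2)$ the Hardy space of real
distributions. The space $\cs_0$ of real Schwartz functions whose Fourier
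transforms have compact support in $\rr^2\setminus\{0\}$ is dense in it. If
$f\in H^p(\rr^2)$, then the Poisson integral of $(R_1f,R_2f,f)$ has the form
$(\nabla_xu,-\partial_tu)$ with $u$ harmonic on $\rr^3_+$, and the $L^p$
quasi-norm of its non-tangential maximal function is comparable to
$\|f\|_{H^p}$; see \cite{fs}. By density, this Poisson integral has a
non-tangential limit almost everywhere, which we denote by $\car f$. Thus
$$\car:\ H^p(\rr^2)\to L^p(\rr^2;\rr^3)$$
is bounded and linear, and $\car f=(R_1f,R_2f,f)=\cd\Lambda^{-1}f$ for
$f\in\cs_0$.

We also use the following consequence of the Littlewood-Paley
characterization of $H^p$ and of the multiplier theorem for band-limited
functions; see \cite[Sections 1.5.2 and 5.2.4]{t}. If $f\in\cs_0$, $k>0$ and
$\supp\widehat f\subset\{k/A\le|\xi|\le Ak\}$, then
\begin{equation}\label{2.2}
\|f\|_{H^p}\le C(A,p)\|f\|_p.
\end{equation}

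\subsection{Quasiconvex functions}

Let $\ct$ be the set of real trigonometric polynomials on $\rr^2$ with
arbitrary real frequencies. Let $\cm$ denote the mean value of a periodic or
almost periodic function; a subscript indicates the variable. If $F_1$ and
$F_2$ are vector-valued trigonometric polynomials and $\Theta$ is continuous,
then
\begin{equation}\label{2.3}
\lim_{k\to\infty}\cm_x\Theta(F_1(x),F_2(kx))
=\cm_x\cm_y\Theta(F_1(x),F_2(y)).
\end{equation}
Indeed, if $\Theta$ is a polynomial, the two means are equal for large $k$,
and the general case follows by uniform approximation.

\begin{defn}
A continuous function $\Psi:\rr^3\to\rr$ is called \emph{$\cd$-quasiconvex}
if
\begin{equation}\label{2.4}
\Psi(v)\le\cm\Psi(v+\cd g)\qquad\text{for all }v\in\rr^3\text{ and }g\in\ct.
\end{equation}
For $p\in(0,1)$, let $\cf_p$ be the set of nonnegative functions $\Psi$ on
$\rr^3$ which are positively homogeneous of degree $p$, depend only on
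$(|v'|,|v_3|)$, and satisfy $|\Psi(u)-\Psi(v)|\ls|u-v|^p$. For
$\Psi\in\cf_p$, define
$$\Psi^\flat(v)\equiv\inf_{g\in\ct}\cm\Psi(v+\cd g).$$
\end{defn}

Both $|\cdot|^p$ and $\Phi_p$ belong to $\cf_p$. By taking partial sums of
Fourier series, we see that \eqref{2.4} extends to all smooth doubly periodic
$g$.

\begin{lem}\label{l2.1}
If $\Psi\in\cf_p$, then $\Psi^\flat$ belongs to $\cf_p$ and is
$\cd$-quasiconvex.
\end{lem}

\begin{proof}
The set $\ct$ is invariant under orthogonal changes of variables and under
multiplication by real numbers. Hence $\Psi^\flat$ is homogeneous, even, and
invariant under orthogonal maps of $v'$. It also inherits the H\"older
condition, so $\Psi^\flat\in\cf_p$.

Fix $v\in\rr^3$, $g\in\ct$ and $\ez\in(0,1)$, and let $F\equiv v+\cd g$. Let
$\nu$ be the compactly supported probability measure on $\rr^3$ given by
$\int\Theta\,d\nu=\cm\Theta(F)$. Partition $\supp\nu$ into Borel sets
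$E_1,\dots,E_J$ of diameter less than $\ez$. Choose $v_j\in E_j$ and
$g_j\in\ct$ such that $\cm\Psi(v_j+\cd g_j)\le\Psi^\flat(v_j)+\ez$. For real
polynomials $P_j$ on $\rr^3$, the function
$$g^k\equiv g+\sum_jP_j(F)\,k^{-1}g_j(k\,\cdot)$$
belongs to $\ct$. Since $k^{-1}m(\eta+k\xi)=m(\xi)+O(1/k)$ for fixed $\eta$
and $\xi$, we have, uniformly on $\rr^2$,
$$v+\cd g^k=F+\sum_jP_j(F)\,(\cd g_j)(k\,\cdot)+O(1/k).$$
Letting $k\to\infty$ and using \eqref{2.3}, we obtain
$$\Psi^\flat(v)\le\int\cm\Psi\Big(u+\sum_jP_j(u)\cd g_j\Big)\,d\nu(u).$$
Now let $P_j$ tend to the characteristic function of $E_j$ in $L^1(\nu)$. The
H\"older condition then gives
$$\Psi^\flat(v)\le\sum_j\int_{E_j}\cm\Psi(u+\cd g_j)\,d\nu(u)
\le\cm\Psi^\flat(F)+C\ez^p,$$
where $C$ depends only on $\Psi$. Letting $\ez\to0$ completes the proof of
Lemma \ref{l2.1}.
\end{proof}

\begin{lem}\label{l2.2}
Let $\Psi\in\cf_p$ be $\cd$-quasiconvex. Then $\Psi\le\Psi(e_3)\Phi_p$.
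Moreover, either equality holds everywhere, or the inequality is strict at
every $v$ with $v'\ne0$.
\end{lem}

\begin{proof}
For $g(x)=a\sin x_1$, we have $\cd g=(a\cos x_1,0,a\sin x_1)$. Thus
\eqref{2.4} shows that $U(Z)\equiv\Psi(\re Z,0,\im Z)$ is subharmonic on
$\cc$. The function $U(Z)-\Psi(e_3)\re Z^p/\cos(\pi p/2)$ is therefore
subharmonic on $\Pi$. It vanishes on $\partial\Pi$ and is $O(|Z|^p)$, with
$p<1$. By the Phragm\'en-Lindel\"of principle, it is nonpositive. By the
strong maximum principle, it is either identically zero or negative on all of
$\Pi$. This proves Lemma \ref{l2.2}.
\end{proof}

\subsection{The dipole}

\begin{lem}\label{l2.3}
For $p\in(0,2/3)$, the integral
$I(p)\equiv\int_{\rr^2}\big(\big|1-|x|^{-3}\big|^p-1\big)\,dx$ converges
absolutely and has the same sign as $p-1/3$. In particular, $I(1/3)=0$.
\end{lem}

\begin{proof}
Substitute $s=|x|^{-3}$ and split the integral at $s=1$. In terms of the
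analytically continued Beta function, and by the reflection formula,
\begin{align*}
I(p)&=\frac{2\pi}3\int_0^\infty(|1-s|^p-1)s^{-5/3}\,ds\\
&=\frac{2\pi}3\Big[\mathrm B\big(-\tfrac23,p+1\big)
+\mathrm B\big(\tfrac23-p,p+1\big)\Big]\\
&=\frac{2\pi^2\Gamma(p+1)}{3\Gamma(5/3)\Gamma(p+1/3)}
\bigg[\frac1{\sin(\pi(2/3-p))}-\frac1{\sin(\pi/3)}\bigg].
\end{align*}
The last bracket has the sign of $p-1/3$, which proves Lemma \ref{l2.3}.
\end{proof}

For $p\in(0,1)$ and $Z\in\Pi$, we set
\begin{equation}\label{2.5}
B(Z)\equiv\frac{p\re Z^{p-1}}{\re Z}\qquad\text{and}\qquad
G(Z)\equiv p(1-p)\re Z^{p-2}.
\end{equation}

\begin{rem}\label{r2.1}
The following two facts describe the barrier mentioned in the introduction.
They are not used later. Let $p\in[1/3,2/3)$.

(i) The function $\Phi_p$ satisfies \eqref{2.4} whenever $g$ depends on one
linear coordinate, say $x_1$. Indeed, for fixed $v_2\ne0$, the Laplacian of
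$\re\,(|v'|+iv_3)^p$ in $(v_1,v_3)$ equals $v_2^2|v'|^{-2}(B+G)(|v'|+iv_3)$,
and $B(Z)\ge p|Z|^{p-2}>|G(Z)|$. So $\Phi_p$ is subharmonic in $v_1+iv_3$ for
every $v_2$. It remains to note that $\partial_1g+i\Lambda g$ has only
positive frequencies.

(ii) For all $v\in\rr^3$ and $a\in\rr$,
$$\int_{\rr^2}\big[\Phi_p(v+a|x|^{-3}e_3)-\Phi_p(v)\big]\,dx\ge0.$$
If $v'=0$, this is trivial when $av_3\ge0$, and otherwise follows from Lemma
\ref{l2.3} by scaling. The general case follows from the Fubini theorem,
because $\Phi_p(v',\cdot)$ is the Poisson integral of $|\cdot|^p$ at height
$|v'|$.
\end{rem}

\section{Instability of one-dimensional extremals}\label{s3}

The aim of this section is to show that $\Phi_{1/3}$ is not
$\cd$-quasiconvex, in spite of Remark \ref{r2.1}. We begin with a second
variation.

A pair $(Z,\zeta)$ of polynomials in $e^{iz}$ is called \emph{admissible} if
$\re Z>0$ on $\rr$ and $\zeta$ has no constant term. By the maximum
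principle, $Z$ then maps the closed upper half-plane into a compact subset of
$\Pi$. For such a pair, let $\delta\equiv\re\zeta|_\rr$ and
$$T(Z,\zeta)\equiv2\int_0^\infty
\cm_x\big[G(Z(x+it))\,|\zeta'(x+it)|^2\big]\,t\,dt.$$

\begin{lem}\label{l3.1}
Let $p\in(0,1)$ and suppose that $\Phi_p$ is $\cd$-quasiconvex. Then, for all
admissible pairs,
$$\cm\big[B(Z)\delta^2\big]+T(Z,\zeta)\ge0.$$
\end{lem}

\begin{proof}
Let $Z_\infty$ be the constant term of $Z$, and let $Y$ be a polynomial in
$e^{iz}$ with $Y'=Z-Z_\infty$. We test \eqref{2.4} with
$v\equiv(\re Z_\infty,0,\im Z_\infty)$ and
$$g(x)\equiv\re Y(x_1)+a\delta(x_1)\sin(\ez x_2).$$
Write $\tau\equiv\ez x_2$ and $Z_\tau\equiv Z+a\zeta'\sin\tau$. We take the
real number $a$ so small that $\re Z_\tau>0$ on $\rr$ for all $\tau$. On
$\rr$, we have $(\re Y)'+i\Lambda\re Y=Y'$, and the same holds for $\zeta$.
Since $\sqrt{k^2+\ez^2}=k+\ez^2/(2k)+O(\ez^4)$ for $k\ge1$, it follows that
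$$v+\cd g=\Big(\re Z_\tau,\ a\ez\delta\cos\tau,\
\im Z_\tau+\frac{a\ez^2}2\,\Lambda^{-1}\delta\,\sin\tau+O(\ez^4)\Big).$$
Therefore $\cos(\pi p/2)\,\Phi_p(v+\cd g)$ equals
$$\re Z_\tau^p+\frac{\ez^2}2\Big[a^2B(Z_\tau)\delta^2\cos^2\tau
-ap\,\im(Z_\tau^{p-1})\,\Lambda^{-1}\delta\,\sin\tau\Big]+O(\ez^4).$$
The function $Z_\tau^p$ is holomorphic in $e^{iz}$ on the closed unit disc,
so its mean in $x_1$ is $Z_\infty^p$ for every $\tau$. Letting $\ez\to0$ in
\eqref{2.4}, we conclude that the mean of the bracket in $(x_1,\tau)$ is
nonnegative. When this mean is expanded in $a$, the linear term vanishes, and
the quadratic term gives
$$\cm\big[B(Z)\delta^2\big]+\cm\big[\im(A\zeta')\,\Lambda^{-1}\delta\big]\ge0,
\qquad A\equiv p(1-p)Z^{p-2}.$$

Finally, write $A=\sum_{j\ge0}A_je^{ijz}$ and
$\zeta=\sum_{k\ge1}c_ke^{ikz}$. Then
\begin{align*}
\cm\big[\im(A\zeta')\,\Lambda^{-1}\delta\big]
&=\frac12\re\sum_{k\le l}\frac kl\,A_{l-k}c_k\overline{c_l}\\
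&=2\re\sum_{k\le l}kl\,A_{l-k}c_k\overline{c_l}\int_0^\infty e^{-2lt}\,t\,dt
=T(Z,\zeta),
\end{align*}
which completes the proof of Lemma \ref{l3.1}.
\end{proof}

The weight $G$ is negative near $\partial\Pi$. To exploit this, we add
oscillations to $Z$ and $\zeta$ one scale at a time.

\begin{lem}\label{l3.2}
Let $p\in(0,1)$ and suppose that $\Phi_p$ is $\cd$-quasiconvex. Then there
exists a Borel function $\kappa$ on $\Pi$, homogeneous of degree $p-2$, such
that $-G\le\kappa\le B$ and, for every real $\psi\in C^\infty(\Pi)$,
\begin{equation}\label{3.1}
\Delta\kappa+4\nabla\psi\cdot\nabla\kappa+2|\nabla\psi|^2(\kappa+G)\ge0
\end{equation}
in the sense of distributions.
\end{lem}

\begin{proof}
For $\alpha,\beta\in\cc$ with $|\alpha|\le1/2$ and $|\beta|\le1$, and for a
locally bounded Borel function $h$ on $\Pi$, let
$$J_{\alpha,\beta}h(Z)\equiv\cm_\theta\Big[h(Z+\alpha e^{i\theta}\re Z)
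\big(1+\re(\beta e^{i\theta})\big)^2\Big]+\frac12G(Z)|\beta|^2.$$
Define $\kappa_0\equiv B$ and
$\kappa_{N+1}\equiv\min_{\alpha,\beta}J_{\alpha,\beta}\kappa_N$. These
functions are continuous and homogeneous of degree $p-2$. They decrease with
$N$, because $J_{0,0}$ is the identity. We claim that, for all $N$ and all
admissible pairs,
\begin{equation}\label{3.2}
\cm\big[\kappa_N(Z)\delta^2\big]+T(Z,\zeta)\ge0.
\end{equation}

For $N=0$, this is Lemma \ref{l3.1}. Assume \eqref{3.2} for some $N$, and fix
an admissible pair $(Z,\zeta)$. Let $\alpha(x)$ and $\beta(x)$ be
$2\pi$-periodic trigonometric polynomials with $|\alpha|\le1/2$ and
$|\beta|\le1$. Extend the trigonometric polynomials $a\equiv\alpha\re Z$ and
$b\equiv\beta\delta$ from $\rr$ to entire functions, and put
$$Z_k\equiv Z+ae^{ikz},\qquad\zeta_k\equiv\zeta+be^{ikz}.$$
For large integers $k$, this pair is admissible, and $Z_k$ maps the upper
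half-plane into a compact subset of $\Pi$ independent of $k$. Moreover,
$$\zeta_k'=\zeta'+(ikb+b')e^{ikz},\qquad
|(ikb+b')e^{ikz}|\ls ke^{-kt/2}\quad\text{for }z=x+it.$$

Expand $|\zeta_k'|^2$ in $T(Z_k,\zeta_k)$. The term containing $|\zeta'|^2$
tends to $T(Z,\zeta)$ by dominated convergence. The cross term is $O(1/k)$.
After the substitution $t=s/k$, the remaining term becomes
$$2\int_0^\infty\cm_x\Big[G\big(Z(x)+a(x)e^{ikx-s}\big)|b(x)|^2\Big]
se^{-2s}\,ds+o(1).$$
By \eqref{2.3} and the mean value property of the harmonic function $G$, this
tends to $\frac12\cm[G(Z)|b|^2]$. Applying \eqref{3.2} to $(Z_k,\zeta_k)$ and
using \eqref{2.3} once more, we obtain
$$\cm_x\big[(J_{\alpha(x),\beta(x)}\kappa_N)(Z(x))\,\delta(x)^2\big]
+T(Z,\zeta)\ge0.$$
By taking Fej\'er means, this extends to step functions $\alpha$ and $\beta$
with the same bounds. By uniform continuity, these can be chosen so that
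$(J_{\alpha(x),\beta(x)}\kappa_N)(Z(x))$ is uniformly as close as we wish to
$\kappa_{N+1}(Z(x))$. This proves \eqref{3.2} for $N+1$, and hence the claim.

Taking $Z$ constant and $\zeta=e^{iz}$ in \eqref{3.2} gives $\kappa_N\ge-G$.
Thus $\kappa\equiv\lim_N\kappa_N$ satisfies $-G\le\kappa\le B$, and monotone
convergence gives $\kappa\le J_{\alpha,\beta}\kappa$ for all $\alpha$ and
$\beta$ as above.

Let $c\equiv\nabla\psi$, $\mathbf n\equiv(\cos\theta,\sin\theta)$ and
$0\le\rho\in C_c^\infty(\Pi)$. For small $r>0$ and $Z\in\supp\rho$, the last
inequality yields
$$\kappa(Z)\le\cm_\theta\big[\kappa(Z+r\mathbf n)
(1+r\,c(Z)\cdot\mathbf n)^2\big]+\frac{r^2}2G(Z)|c(Z)|^2.$$
Multiply this by $\rho(Z)$, integrate over $\Pi$, and translate $Z$ by
$-r\mathbf n$ in the first term on the right. By the Taylor formula,
\begin{align*}
&\cm_\theta\big[\rho(Z-r\mathbf n)(1+r\,c(Z-r\mathbf n)\cdot\mathbf n)^2\big]\\
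&\qquad=\rho+\frac{r^2}4\big[\Delta\rho-4\operatorname{div}(\rho c)
+2|c|^2\rho\big]+O(r^3).
\end{align*}
Dividing by $r^2/4$ and letting $r\to0$ gives \eqref{3.1}, which completes
the proof of Lemma \ref{l3.2}.
\end{proof}

By homogeneity, \eqref{3.1} will reduce to the following inequality in one
variable.

\begin{lem}\label{l3.3}
There is no nonnegative locally integrable function $K$ on
$(-5\pi/6,5\pi/6)$ such that, for all $a,b\in\rr$,
\begin{equation}\label{3.3}
K''+K-4a(K-\cos\vz)-4b(K'+\sin\vz)+2(a^2+b^2)K\ge0
\end{equation}
in the sense of distributions.
\end{lem}

\begin{proof}
Suppose that $K$ exists. Let $\vz_1\equiv\arccos(-5/6)$, so that
$\vz_1<5\pi/6$. Convolution with an even nonnegative mollifier of small
support multiplies $\cos\vz$ and $\sin\vz$ by the same positive constant.
After mollifying and dividing by this constant, we may assume that $K$ is
smooth, nonnegative and satisfies \eqref{3.3} in a neighborhood of
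$[-\vz_1,\vz_1]$.

If $K(\vz)=0$ at some point, then $K'(\vz)=0$, and \eqref{3.3} for all $a$
and $b$ forces $\cos\vz=\sin\vz=0$. Hence $K>0$. Minimizing in $a$ and $b$,
we find that
$$K(K''+K)\ge2(K-\cos\vz)^2+2(K'+\sin\vz)^2.$$
In terms of $w\equiv1/K>0$, this reads
\begin{equation}\label{3.4}
w''+w+2w^3-4w^2\cos\vz-2(w^2)'\sin\vz\le0.
\end{equation}

For $|\vz|\le\vz_1$, let
$$\sigma(\vz)\equiv\bigg(\frac{6\cos\vz+5}{\cos\vz+5}\bigg)^{3/5}.$$
The function $\sigma^2$ and its first derivative vanish at $\pm\vz_1$, and
its second derivative is integrable. Multiplying \eqref{3.4} by $\sigma^2$
and integrating by parts, we get
\begin{equation}\label{3.5}
\int_{-\vz_1}^{\vz_1}w\Big[(\sigma^2)''+\sigma^2
-2w\sigma(\sigma\cos\vz-2\sigma'\sin\vz)+2w^2\sigma^2\Big]\,d\vz\le0.
\end{equation}
By completing the square in $w\sigma$, we see that the bracket is at least
\begin{align*}
&(\sigma^2)''+\sigma^2-\tfrac12(\sigma\cos\vz-2\sigma'\sin\vz)^2\\
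&\qquad=\tfrac12\big[4\sigma\sigma''+\sigma^2
+(\sigma\sin\vz+2\sigma'\cos\vz)^2\big].
\end{align*}
Put $x\equiv\cos\vz$ and $N(x)\equiv(6x+5)(x+5)$. Then
$d\sigma/dx=15\sigma/N$, and the last expression equals
$\sigma^2P(x)/(2N^2)$, where
\begin{align*}
P(x)&\equiv N^2-60xN+(1-x^2)\Big[900-60\frac{dN}{dx}+(N-30x)^2\Big]\\
&=50-220x+325x^2+590x^3-253x^4-60x^5-36x^6.
\end{align*}

We check that $P>0$ on $[-5/6,1]$. If $x\in[0,1]$, then the sum of the last
four terms is nonnegative, while $50-220x+325x^2$ has negative discriminant.
If $y\in(0,5/6]$, then
$$y^{-3}P(-y)=50y^{-3}+220y^{-2}+325y^{-1}-590-253y+60y^2-36y^3$$
is decreasing in $y$, and $P(-5/6)=275/36>0$. Thus the integrand in
\eqref{3.5} is positive on $(-\vz_1,\vz_1)$. This contradiction proves Lemma
\ref{l3.3}.
\end{proof}

\begin{thm}\label{t3.1}
The function $\Phi_{1/3}$ is not $\cd$-quasiconvex.
\end{thm}

\begin{proof}
Suppose that it is, and let $\kappa$ be given by Lemma \ref{l3.2} with
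$p=1/3$. The conformal map $s+i\vz\equiv-\frac53\log Z$ takes $\Pi$ onto the
strip $|\vz|<5\pi/6$. In these coordinates, by homogeneity,
$$G=\tfrac29e^s\cos\vz\qquad\text{and}\qquad\kappa+G=\tfrac29e^sK(\vz),$$
where $K$ is nonnegative and locally bounded. A conformal change of variables
multiplies every term in \eqref{3.1} by the same positive smooth factor. So
\eqref{3.1} also holds in the variables $(s,\vz)$. With $\psi=-as-b\vz$, it
becomes \eqref{3.3}. This contradicts Lemma \ref{l3.3} and completes the
proof of Theorem \ref{t3.1}.
\end{proof}

\section{Boundary values of harmonic gradients}\label{s4}

We now combine Theorem \ref{t3.1} with the identity $I(1/3)=0$ to remove all
obstructions at an exponent larger than $1/3$. We then construct the harmonic
gradients.

\subsection{Triviality of homogeneous quasiconvex functions}

\begin{prop}\label{p4.1}
If $\Psi\in\cf_{1/3}$ is $\cd$-quasiconvex, then $\Psi\equiv0$.
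\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{l2.2}, we may assume that $\Psi(e_3)=1$, so that
$\Psi(0,0,t)=|t|^{1/3}$. By Theorem \ref{t3.1}, we have $\Psi\ne\Phi_{1/3}$.
Lemma \ref{l2.2} therefore gives
\begin{equation}\label{4.1}
\Psi(v)<\Phi_{1/3}(v)\qquad\text{whenever }v'\ne0.
\end{equation}

\emph{Step 1. Compactly supported test functions.} We first show that, for
all real $g\in C_c^\infty(\rr^2)$,
\begin{equation}\label{4.2}
\int_{\rr^2}[\Psi(e_3+\cd g)-1]\,dx\ge0.
\end{equation}
By \eqref{2.1}, $|\Lambda g(x)|\ls(1+|x|)^{-3}$, so this integral converges
absolutely. For large $\ell$, let
$g_\ell\equiv\sum_{j\in\zz^2}g(\cdot+\ell j)$ and
$Q_\ell\equiv[-\ell/2,\ell/2]^2$. By the Poisson summation formula,
$\Lambda g_\ell=\sum_j\Lambda g(\cdot+\ell j)$. Hence, on $Q_\ell$, we have
$\nabla g_\ell=\nabla g$ and $\Lambda g_\ell=\Lambda g+O(\ell^{-3})$.

It follows that $\Psi(e_3+\cd g_\ell)-\Psi(e_3+\cd g)$ tends to zero
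uniformly on $Q_\ell$. Outside a fixed disc, this difference equals
$(1+\Lambda g_\ell)^{1/3}-(1+\Lambda g)^{1/3}=O(\ell^{-3})$. So its integral
over $Q_\ell$ tends to zero, and \eqref{4.2} follows from \eqref{2.4} applied
to $g_\ell$.

\emph{Step 2. Insertion of the dipole.} Let $\eta\in C_c^\infty(\rr^2)$ be
real with integral $2\pi$, and let $\eta_\ez\equiv\ez^{-2}\eta(\cdot/\ez)$.
By \eqref{2.1}, we have $|\cd\eta_\ez(x)|\ls|x|^{-3}$ uniformly in $\ez$, and
$\cd\eta_\ez(x)\to-|x|^{-3}e_3$ for $x\ne0$ as $\ez\to0$. Apply \eqref{4.2}
to $g=h+\eta_\ez$, where $h\in C_c^\infty(\rr^2)$ is real. The integrands are
dominated by $C|x|^{-1}$ on a large disc and by $C|x|^{-3}$ outside it. Let
$\ez\to0$ and subtract the identity $I(1/3)=0$ of Lemma \ref{l2.3}. With
$d(x)\equiv1-|x|^{-3}$, we obtain
\begin{equation}\label{4.3}
\int_{\rr^2}\big[\Psi(\nabla h,\,d+\Lambda h)-|d|^{1/3}\big]\,dx\ge0.
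\end{equation}

\emph{Step 3. Blow-up at the unit circle.} Let $\gamma\in C_c^\infty(-1,1)$
be nonnegative and not identically zero. Let $\widetilde\gamma$ be its Hilbert
transform, and let $H(s)\equiv\int_{-\infty}^s\gamma(t)\,dt$. For small $r>0$,
we use \eqref{4.3} with
$$h(x)\equiv3r^2H(s),\qquad s\equiv\frac{1-|x|}r.$$
Then $|\nabla h|=3r\gamma(s)$. The second difference of $h$ in \eqref{2.1} is
$O(\min\{r^2,|z|^2\})$, and it vanishes when $|z|<r(|s|-1)$. Hence
$|\Lambda h|\ls r/(1+|s|)$. Rescaling $z$ by $r$ in \eqref{2.1} also shows
that, for fixed $s$ and $r\to0$,
$$\frac{\Lambda h}{3r}\to\frac1{2\pi}\int_\rr
\frac{2H(s)-H(s+t)-H(s-t)}{t^2}\,dt=\widetilde\gamma(s),
\qquad\text{while}\quad\frac d{3r}\to-s.$$

Off the annulus $1/2\le|x|\le3/2$, we have $\nabla h=0$, $|d|\ge1/2$ and
$|\Lambda h|\ls r^2(1+|x|)^{-3}$. This region contributes $O(r^2)$ to
\eqref{4.3}. On the annulus, the integrand is radial, the area element is
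$2\pi r(1-rs)\,ds$, and $|d|\sim r|s|$. There the integrand, divided by
$(3r)^{1/3}$, is bounded in absolute value by $C(1+|s|)^{-5/3}$. Dividing
\eqref{4.3} by $r^{4/3}$ and using dominated convergence, we conclude that
\begin{equation}\label{4.4}
\int_\rr\big[\Psi(\gamma(s),0,\widetilde\gamma(s)-s)-|s|^{1/3}\big]\,ds\ge0.
\end{equation}

On the other hand, consider
$W(z)\equiv\frac i\pi\int_\rr\frac{\gamma(t)}{z-t}\,dt$ on the upper
half-plane. It has nonnegative real part and continuous boundary values
$\gamma+i\widetilde\gamma$, and it is $O(1/|z|)$ at infinity. The function
$(W(z)-iz)^{1/3}-(-iz)^{1/3}$ is therefore holomorphic, continuous up to
$\rr$, and $O(|z|^{-5/3})$ at infinity. By the Cauchy theorem, its integral
over $\rr$ vanishes. Taking real parts, we get
$$\int_\rr\big[\Phi_{1/3}(\gamma(s),0,\widetilde\gamma(s)-s)
-|s|^{1/3}\big]\,ds=0.$$
This integrand agrees with the one in \eqref{4.4} where $\gamma=0$, and by
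\eqref{4.1} it is strictly larger where $\gamma>0$. This contradicts
\eqref{4.4} and completes the proof of Proposition \ref{p4.1}.
\end{proof}

\begin{cor}\label{c4.1}
There exists $p_\ast\in(1/3,1)$ such that, for all $v\in\rr^3$,
$$\inf_{g\in\ct}\cm|v+\cd g|^{p_\ast}=0.$$
\end{cor}

\begin{proof}
By Lemma \ref{l2.1} and Proposition \ref{p4.1}, $(\Phi_{1/3})^\flat\equiv0$.
So there exists $g\in\ct$ with $\cm\Phi_{1/3}(e_3+\cd g)<1$. By continuity in
$p$, there exists $p_\ast\in(1/3,1)$ such that
$\lambda\equiv\cm\Phi_{p_\ast}(e_3+\cd g)<1$. Let
$\Psi\equiv(|\cdot|^{p_\ast})^\flat$. By Lemmas \ref{l2.1} and \ref{l2.2},
$$\Psi(e_3)\le\cm\Psi(e_3+\cd g)\le\lambda\Psi(e_3).$$
Hence $\Psi(e_3)=0$, and Lemma \ref{l2.2} gives $\Psi\equiv0$. This proves
Corollary \ref{c4.1}.
\end{proof}

\subsection{Wolff's theorem beyond the exponent $1/3$}\label{s4.2}

From now on, $p_\ast$ is as in Corollary \ref{c4.1}.

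\begin{lem}\label{l4.1}
For each $\ez\in(0,1)$, there exists $A>1$ with the following property. Let
$p_1,p_2\in(0,p_\ast]$ and $F\in(L^{p_1}\cap L^{p_2})(\rr^2;\rr^3)$. Then
there exists a sequence $\{f_k\}_{k\ge k_0}\subset\cs_0$, bounded in
$L^2(\rr^2)$, such that $\supp\widehat{f_k}\subset\{k/A\le|\xi|\le Ak\}$ and
$$\limsup_{k\to\infty}\|F+\car f_k\|_p^p\le4\ez^p\|F\|_p^p
\qquad\text{for }p\in\{p_1,p_2\}.$$
\end{lem}

\begin{proof}
Let $v_1,\dots,v_J$ be an $\ez$-net in the unit sphere of $\rr^3$. By
Corollary \ref{c4.1} and the H\"older inequality, there exist $g_j\in\ct$,
without constant terms, such that $\cm|v_j+\cd g_j|^p\le\ez^p$ for all
$p\in(0,p_\ast]$. Choose $A$ so that all their frequencies lie in
$\{2/A\le|\xi|\le A/2\}$.

We may assume that $F\ne0$. Partition $\{x:F(x)\ne0\}$ into measurable sets
$E_j$ on which $|F/|F|-v_j|\le\ez$. Approximate $|F|\mathbf 1_{E_j}$ in
$L^{p_1}\cap L^{p_2}$ by real Schwartz functions $\chi_j$ with compactly
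supported Fourier transforms. In this way, we can arrange that, for
$p\in\{p_1,p_2\}$,
$$\Big\|F-\sum_j\chi_jv_j\Big\|_p^p\le2\ez^p\|F\|_p^p
\qquad\text{and}\qquad\sum_j\|\chi_j\|_p^p\le2\|F\|_p^p.$$

Let $f_k\equiv\Lambda\big[\sum_j\chi_j\,k^{-1}g_j(k\,\cdot)\big]$. For large
$k$, these functions belong to $\cs_0$, are bounded in $L^2(\rr^2)$, and have
the required spectra. If $\xi\ne0$, then $m(\xi+\cdot/k)\to m(\xi)$ with all
derivatives on compact sets. Hence
$$\car f_k-\sum_j\chi_j\,(\cd g_j)(k\,\cdot)$$
is a sum of a fixed number of terms $e^{ik\xi\cdot x}\rho_k(x)$, in which
$\rho_k\to0$ in the Schwartz space. Moreover,
$$\lim_{k\to\infty}\int_{\rr^2}|\chi_j(x)|^p\,|v_j+(\cd g_j)(kx)|^p\,dx
=\|\chi_j\|_p^p\,\cm|v_j+\cd g_j|^p\le\ez^p\|\chi_j\|_p^p.$$
The subadditivity of $\|\cdot\|_p^p$ now completes the proof of Lemma
\ref{l4.1}.
\end{proof}

\begin{thm}\label{t4.1}
There exists $p_\ast>1/3$ such that the following statements hold for all
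$p\in(0,p_\ast]$.

{\rm(i)} For every $F\in L^p(\rr^2;\rr^3)$, there exists $f\in H^p(\rr^2)$
such that $\car f=F$ almost everywhere and $\|f\|_{H^p}\le C(p)\|F\|_p$.

{\rm(ii)} There exists a nonzero $f\in H^p(\rr^2)$ with $\car f=0$. Thus
there is a nonconstant harmonic function $u$ on $\rr^3_+$ such that the
non-tangential maximal function of $\nabla u$ belongs to $L^p(\rr^2)$, and
$\nabla u$ has non-tangential limit zero almost everywhere.

{\rm(iii)} There is no constant $C$ such that, for all $f\in\cs_0$,
$$\|f\|_{H^p}\le C\big(\|f\|_p+\|R_1f\|_p+\|R_2f\|_p\big).$$
\end{thm}

\begin{proof}
Fix $\ez$ with $4\ez^p<1/2$, and fix a bounded set $E\subset\rr^2$. By Lemma
\ref{l4.1}, for each $F\in L^p(\rr^2;\rr^3)$ there exists $h\in\cs_0$, with
$\widehat h=0$ on $E$, such that $\|F-\car h\|_p^p\le\frac12\|F\|_p^p$. By
\eqref{2.2}, this $h$ also satisfies
$$\|h\|_{H^p}\ls\|h\|_p\le\|\car h\|_p\ls\|F\|_p,$$
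with constants depending only on $p$.

Applying this to the successive remainders, we obtain $h_j\in\cs_0$, with
$\widehat{h_j}=0$ on $E$, such that
$$\Big\|F-\sum_{j=1}^N\car h_j\Big\|_p^p\le2^{-N}\|F\|_p^p
\qquad\text{and}\qquad\|h_j\|_{H^p}^p\ls2^{-j}\|F\|_p^p.$$
The series $f\equiv\sum_jh_j$ converges in $H^p(\rr^2)$, and $\car f=F$
because $\car$ is continuous. This proves (i).

To prove (ii), take a nonzero $f_0\in\cs_0$, and let $E$ be an open disc
containing $\supp\widehat{f_0}$. Let $f$ be the function constructed above
for $F=\car f_0$. Convergence in $H^p(\rr^2)$ implies convergence as tempered
distributions, so $\widehat f$ vanishes on $E$. Hence $f_0-f\ne0$, whereas
$\car(f_0-f)=0$.

Finally, the inequality in (iii) would give $\|f\|_{H^p}\ls\|\car f\|_p$ on
all of $H^p(\rr^2)$ by density, contrary to (ii). This completes the proof of
Theorem \ref{t4.1}.
\end{proof}

\section{Applications to Schr\"odinger operators}\label{s5}

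Throughout this section, $V\in L^1_{\rm loc}(\rr^2)$ is nonnegative, and
$L\equiv-\Delta+V$ is defined by its quadratic form. As in \cite{jy}, let
$\omega$ be a continuous, strictly increasing and concave positive function
on $(0,\infty)$ such that, for some $p_\omega\in(0,1]$,
$$\omega(st)\le t^{p_\omega}\omega(s)\qquad
\text{for }s>0\text{ and }t\in(0,1].$$
It is of upper type $p_\ast$ if $\omega(st)\le C_0t^{p_\ast}\omega(s)$ for all
$s>0$ and $t\ge1$. In that case, $p_\omega\le p_\ast$. Set
\begin{align*}
\|h\|_{L(\omega)}&\equiv\inf\bigg\{\lambda>0:
\int_{\rr^2}\omega\Big(\frac{|h(x)|}\lambda\Big)\,dx\le1\bigg\},\\
S_Lf(x)&\equiv\bigg(\iint_{|x-y|<t}|t^2Le^{-t^2L}f(y)|^2\,
\frac{dy\,dt}{\pi t^3}\bigg)^{1/2}.
\end{align*}
The Orlicz-Hardy space $H_{\omega,L}(\rr^2)$ is the completion of
$\{f\in L^2(\rr^2):S_Lf\in L(\omega)\}$ for
$\|f\|_{H_{\omega,L}}\equiv\|S_Lf\|_{L(\omega)}$. By \cite[Theorem 6.2]{jy},
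one always has $\|\nabla L^{-1/2}f\|_{L(\omega)}\ls\|f\|_{H_{\omega,L}}$.

We need two further facts from \cite{hlmmy,jy}. First, $\cos(t\sqrt L)$ has
finite propagation speed, bounded independently of $V$. Second, if $M$ is
large enough and $(1+|x|)^NL^jb\in L^2(\rr^2)$ for all $N$ and all
$j\in\{0,\dots,M\}$, then $L^Mb$ is a multiple of a molecule, and hence
belongs to $H_{\omega,L}(\rr^2)$; see \cite[Proposition 4.1]{jy}.

\begin{lem}\label{l5.1}
Suppose that $0$ is a Lebesgue point of $V$, and let
$L_r\equiv-\Delta+r^2V(r\,\cdot)$ for $r>0$. For each $f\in\cs_0$, there
exist $f_r\in L^2(\rr^2)$, belonging to $H_{\omega,L_r}(\rr^2)$ for every
$\omega$ as above, such that

{\rm(i)} $(\nabla L_r^{-1/2}f_r,\,f_r)\to\car f$ in $L^q(\rr^2;\rr^3)$ as
$r\to0$, for all $q\in(0,2]$;

{\rm(ii)} $S_{-\Delta}f(x)\le\liminf_{r\to0}S_{L_r}f_r(x)$ for all
$x\in\rr^2$.
\end{lem}

\begin{proof}
The potentials $V_r\equiv r^2V(r\,\cdot)$ tend to zero in
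$L^1_{\rm loc}(\rr^2)$. For $h\in L^2(\rr^2)$, the functions
$u_r\equiv(I+L_r)^{-1}h$ satisfy
$$\|u_r\|_{W^{1,2}}^2+\int V_r|u_r|^2=\langle h,u_r\rangle\le\|h\|_2^2.$$
By the Cauchy-Schwarz inequality, $\int V_ru_r\chi\to0$ for every
$\chi\in C_c^\infty(\rr^2)$. Hence $u_r$ converges weakly in $W^{1,2}$ to
$u\equiv(I-\Delta)^{-1}h$. The convergence is strong, because
$\limsup_r\|u_r\|_{W^{1,2}}^2\le\langle h,u\rangle=\|u\|_{W^{1,2}}^2$.
Consequently, $\phi(L_r)\to\phi(-\Delta)$ strongly for every continuous
$\phi$ on $[0,\infty)$ which vanishes at infinity.

Let $g\equiv\Lambda^{-1}f$, and choose a real $\phi\in C_c^\infty(0,\infty)$
with $\phi(-\Delta)g=g$. Put $g_r\equiv\phi(L_r)g$ and
$f_r\equiv L_r^{1/2}g_r$. Then $g_r\to g$ and $f_r\to f$ in $L^2(\rr^2)$.
Since $\|\nabla g_r\|_2\le\|f_r\|_2\to\|\nabla g\|_2$, we also have
$\nabla g_r\to\nabla g$ in $L^2$. For each $t>0$, the function
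$t^2L_re^{-t^2L_r}f_r$ tends to $-t^2\Delta e^{t^2\Delta}f$ in $L^2(\rr^2)$.
So (ii) follows from the Fatou lemma.

For each $a\in\rr$, we can write $L_r^ag_r=\psi_a(\sqrt{L_r})g$ with an even
function $\psi_a\in C_c^\infty(\rr)$. The formula
$$\psi_a(\sqrt{L_r})=\frac1{2\pi}\int_\rr\widehat{\psi_a}(t)
\cos(t\sqrt{L_r})\,dt$$
and finite propagation speed show that $(1+|x|)^NL_r^ag_r$ is bounded in
$L^2(\rr^2)$, uniformly in $r$, for every $N$. In particular,
$f_r\in H_{\omega,L_r}(\rr^2)$. The Caccioppoli inequality
$$\int\chi^2|\nabla g_r|^2\ls\int\chi^2|g_r|\,|L_rg_r|
+\int|\nabla\chi|^2|g_r|^2,\qquad\chi\in C_c^\infty(\rr^2),$$
gives the same uniform decay for $\nabla g_r$. Together with the convergence
in $L^2$ and the H\"older inequality, this yields (i), and completes the
proof of Lemma \ref{l5.1}.
\end{proof}

\begin{thm}\label{t5.1}
Let $p_\ast>1/3$ be as in Corollary \ref{c4.1}. Let $L=-\Delta+V$ with
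$0\le V\in L^1_{\rm loc}(\rr^2)$, and let $\omega$ be of upper type $p_\ast$.
Then there is no constant $C_1$ such that, for all
$f\in H_{\omega,L}(\rr^2)\cap L^2(\rr^2)$,
\begin{equation}\label{5.1}
\|f\|_{H_{\omega,L}}\le C_1\big[\|f\|_{L(\omega)}
+\|\nabla L^{-1/2}f\|_{L(\omega)}\big].
\end{equation}
In particular, $\nabla L^{-1/2}$ does not characterize $H^p_L(\rr^2)$ for any
$p\in(0,p_\ast]$.
\end{thm}

\begin{proof}
Suppose that \eqref{5.1} holds. After a translation, we may assume that $0$
is a Lebesgue point of $V$. By dilation, \eqref{5.1} holds with the same
constant for $L_r$ and the function
$\omega_r(t)\equiv r^2\omega(\omega^{-1}(r^{-2})t)$. Since $\omega_r(1)=1$,
concavity and the two type conditions give
\begin{equation}\label{5.2}
\min\{t,1\}\le\omega_r(t)\le\Omega(t)\equiv t^{p_\omega}+C_0t^{p_\ast}
\qquad\text{for all }t>0.
\end{equation}

Fix a nonzero $h\in\cs_0$ and a number $\lambda>0$. Apply Lemma \ref{l4.1} to
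$F=\car h$, with the exponents $p_\omega$ and $p_\ast$ and with $\ez$ small
enough. For all large $k$, the function $f\equiv h+f_k$ then satisfies
$\int\Omega(|\car f|/\lambda)\,dx<1$. Let $f_r$ be associated with this $f$
by Lemma \ref{l5.1}. By part (i) of that lemma and \eqref{5.2}, both $f_r$
and $\nabla L_r^{-1/2}f_r$ have $L(\omega_r)$ quasi-norm at most $\lambda$
when $r$ is small. It follows from \eqref{5.1} and \eqref{5.2} that
$$\int_{\rr^2}\min\Big\{\frac{S_{L_r}f_r(x)}{2C_1\lambda},\,1\Big\}\,dx\le1.$$

By Lemma \ref{l5.1}(ii) and the Fatou lemma, this inequality remains true
with $S_{-\Delta}(h+f_k)$ in place of $S_{L_r}f_r$. The functions $f_k$ are
bounded in $L^2(\rr^2)$ and their spectra tend to infinity. Hence
$t^2\Delta e^{t^2\Delta}f_k\to0$ in $L^2(\rr^2)$ for each $t>0$. By the Fatou
lemma again, the inequality also holds with $S_{-\Delta}h$.

Letting $\lambda\to0$, we find that $\{x:S_{-\Delta}h(x)>0\}$ has measure at
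most one. However, this set is all of $\rr^2$, because
$\Delta e^{t^2\Delta}h$ is a nonzero real analytic function for every $t>0$.
This contradiction completes the proof of Theorem \ref{t5.1}.
\end{proof}

\end{document}
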